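\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}

\let\P\relax
\DeclareMathOperator\P{\sf P}
\DeclareMathOperator\Var{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{A Short Proof of Non-Vanishing Computation Rates for Type-Threshold Functions in Collocated Gaussian Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sensor network is often asked only for a summary of its readings, such as their maximum. Wang, Jeon, and Gastpar proved that, for independent sources, every type-threshold function is computable in the collocated Gaussian network at a rate bounded away from zero in the number of sensors. This paper gives a short, self-contained proof. One random matrix, applied modulo a real number, takes the place of nested lattice codes and finite field source codes. Sending the data uncoded and then through this matrix already yields a non-vanishing rate, with no interaction, for all symmetric functions and arbitrarily correlated sources. A stopping argument of a few lines then recovers the explicit rate of Wang, Jeon, and Gastpar, including its growth with the power and with the number of sensors.
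\end{abstract}

\section{Introduction}
The fusion center of a wireless sensor network seldom needs every reading. To raise an alarm, it may be enough to know the largest reading, or whether ten sensors have seen a given value. These are {\it type-threshold functions}: they depend only on how often each value occurs, counted up to a fixed threshold. A basic question is how the {\it computation rate}, the number of function values delivered per channel use, behaves as the number $M$ of sensors grows.

Giridhar and Kumar \cite{GK} introduced this class of functions. For collocated networks in which simultaneous transmissions collide, they found the worst-case scaling $\Theta(1/\log M)$. Ma, Ishwar, and Gupta \cite{MIG} arrived at the same scaling through interactive source coding. When signals add instead of colliding, Jeon, Wang, and Gastpar \cite{JWG} achieved $\Theta(1/\log M)$ for all symmetric functions. Wang, Jeon, and Gastpar \cite{WJG,WJG15} then removed the dependence on $M$ for type-threshold functions of independent sources. In explicit form \cite[Corollary 2]{WJG}, their main theorem says that for alphabet size $q$, thresholds $\theta_0,\dots,\theta_{q-1}$, and power $P$, every rate
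\begin{align}\label{eq:WJG}
R<\max_{\beta\in(0,1]}\frac{\frac{\beta}{2}\log^+\left(\frac1M+\frac{\min_\ell J_\ell}{\beta}P\right)}{12q+\frac52\sum_{\ell=0}^{q-1}\log(1+\theta_\ell)}
\end{align}
is achievable. Here $J_\ell$ is the number of groups in a partition of the sensors that we recall in Section~\ref{sec:groups}. The proof in \cite{WJG} converts the network into a finite field network by compute-and-forward \cite{NG11} and applies linear computation coding \cite{NG07}. It then bounds the entropy of what is sent, using entropy inequalities for Bernoulli sums and Poisson laws, Schur-concavity, Stirling's formula, and the estimate of a double series. (Our comparisons and statement numbers refer to the arXiv version \cite{WJG}.)

We need none of these tools. Our proof rests on two elementary lemmas. The first says that a receiver which knows an integer sum to within a bounded mean square error can learn it exactly in a bounded number of channel uses per entry. It follows from a union bound and the volume of a ball. This lemma alone gives a non-vanishing rate in one paragraph (Theorem~\ref{thm:plain}). That argument does not use independence, so it also answers the question about correlated sources raised in \cite[Section VII]{WJG}. The second lemma says that a count which stops at the threshold consults at most two groups on average. Together the lemmas give \eqref{eq:WJG} in full (Theorem~\ref{thm:main} and Corollary~\ref{cor:WJG}). Table~\ref{tab} lists the resulting scaling laws.

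Several ideas are borrowed. The partition, the counting by groups, the rotation of their order, and the bursty transmission used for Theorem~\ref{thm:main} are those of \cite{WJG}; we change the code and the analysis. Applying one linear map at all encoders is due to K\"orner and Marton \cite{KM}. Following an uncoded phase by a structured refinement is due to Nazer and Gastpar \cite{NG07}, \cite[Theorem 3]{NG08}. The proof of our first lemma is a continuous version of the averaging argument of Loeliger \cite{Loeliger}, and it counts integer points by volume as Ordentlich and Erez do \cite{OE}. The second lemma is an instance of Wald's identity \cite{Wald}, which we prove directly.

The paper proceeds as follows. Section~\ref{sec:problem} fixes the model, and Section~\ref{sec:sum} states the lemma on integer sums. Section~\ref{sec:plain} derives the non-vanishing rate and Section~\ref{sec:MRGB} the explicit rate. Section~\ref{sec:conclude} concludes. The two lemmas are proved in the appendices.

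\begin{table}[t]
\caption{Achievable scaling in the number of sensors at fixed power}
\label{tab}
\centering
\begin{tabular}{|l|c|c|}
\hline
Collocated Gaussian network & Earlier work & This paper\\
\hline
Type-threshold functions, independent sources & $\Theta(1)$ \cite{WJG} & $\Theta(1)$\\
\hline
Symmetric functions, arbitrary sources & $\Theta(1/\log M)$ \cite{JWG} & $\Theta(1)$\\
\hline
\end{tabular}
\end{table}

{\it Notation:} We write $[a:b]=\{a,\dots,b\}$ and $\log^+x=\max\{\log x,0\}$, with logarithms in base two. The norm $\|\cdot\|$ is Euclidean, and $\mathbf 1_E$ is the indicator of $E$. Terms $O(1)$ are bounded as the block length grows with all other parameters fixed.

\section{Problem Statement}\label{sec:problem}
The model is that of \cite{WJG}. Nodes $1,\dots,M$ are sensors and node $0$ is the fusion center.

\begin{definition}[Sources]
Sensor $m$ holds $s_m[1],\dots,s_m[k]\in[0:q-1]$, where $q\ge2$. The $k$ {\it instances} $(s_1[j],\dots,s_M[j])$ are independent copies of a random vector $(S_1,\dots,S_M)$ with known distribution. The sources are {\it independent} if $S_1,\dots,S_M$ are.
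\end{definition}

\begin{definition}[Collocated Gaussian Network]
In each channel use, sensor $m$ sends $x_m\in\mathbb R$ and node $i\in[0:M]$ receives $y_i=\sum_{m\ne i}x_m+z_i$. All noise variables are independent $\mathcal N(0,1)$.
\end{definition}

\begin{definition}[Symmetric and Type-Threshold Functions]
The {\it frequency} of $\ell\in[0:q-1]$ in $(s_1,\dots,s_M)$ is $b_\ell=\sum_m\mathbf 1_{\{s_m=\ell\}}$. A function $f(s_1,\dots,s_M)$ is {\it symmetric} if it is determined by the frequencies. It is a {\it type-threshold function} with integer thresholds $\theta_0,\dots,\theta_{q-1}\ge0$, which do not depend on $M$, if it is determined by the {\it clipped frequencies} $\min\{b_\ell,\theta_\ell\}$.
\end{definition}

\begin{definition}[Computation Code and Rate]
A $(k,n)$ code uses the channel $n$ times. Each input of a sensor is a function of its source symbols and of its past observations, and its signal satisfies $\|\mathbf x_m\|^2\le nP$, where $P>0$. The fusion center estimates the values of $f$ on all $k$ instances. A rate $R$ is {\it achievable} if there is a sequence of codes with $k\to\infty$ and $k/n\ge R$ for which the probability that any estimate is wrong tends to zero.
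\end{definition}

\section{Recovering an Integer Sum from an Estimate}\label{sec:sum}
All coding in this paper is done by the following lemma. The length of its code depends on how good the receiver's estimate is. It does not depend on the size of the sum or on the number of summands.

\begin{lemma}\label{lem:sum}
Fix $M$, $D>0$, and $Q>3/2$. For each $K\ge1$ there is a random code of length
\begin{align}
N=\left\lceil K\,\frac{\log(32D+16)}{\log(2Q/3)}\right\rceil
\end{align}
with the following property. Each sensor $m$ in a set $\mathcal A$ encodes a vector $\mathbf a_m\in\mathbb Z^K$ into a signal of energy at most $NQ$, and the other sensors are silent. Let $\mathbf a=\sum_{m\in\mathcal A}\mathbf a_m$. Any node outside $\mathcal A$ that holds an estimate $\mathbf c\in\mathbb R^K$ with
\begin{align}\label{eq:estimate}
\|\mathbf a-\mathbf c\|^2\le KD
\end{align}
recovers $\mathbf a$, with an error probability that tends to zero as $K\to\infty$, uniformly in the $\mathbf a_m$ and $\mathbf c$.
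\end{lemma}
\begin{IEEEproof}
See Appendix A.
\end{IEEEproof}

The probability is taken over the code and the noise. Our schemes apply the lemma a number of times that does not depend on $k$, each time with a fresh code. The energy bound holds for every realization of the codes. Hence, if the average error probability vanishes, it also vanishes for some deterministic choice of codes.

\section{Computation Without Interaction}\label{sec:plain}
If the sensors send their indicators uncoded, the fusion center sees the frequency plus a noise whose variance does not grow with $M$. This is the estimate that Lemma~\ref{lem:sum} asks for.

\begin{theorem}\label{thm:plain}
For every $M$, every joint distribution of the sources, and every symmetric function, any rate
\begin{align}
R<\frac{\min\{P,3\}}{18(q-1)}
\end{align}
is achievable. The sensors do not need to listen.
\end{theorem}
\begin{IEEEproof}
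Fix $\ell\in[1:q-1]$ and let $\mathbf a_m=(\mathbf 1_{\{s_m[j]=\ell\}})_{j\in[1:k]}$, so that $\mathbf a=\sum_m\mathbf a_m$ lists the frequency of $\ell$ in all instances. First, each sensor $m$ sends $\sqrt3\,\mathbf a_m$. Dividing by $\sqrt3$, the fusion center obtains $\mathbf c=\mathbf a+\mathbf z/\sqrt3$. By the law of large numbers, $\|\mathbf a-\mathbf c\|^2\le k/2$ with probability tending to one. Next, Lemma~\ref{lem:sum} with $K=k$, $D=1/2$, and $Q=3$ delivers $\mathbf a$ in $5k$ further channel uses. Doing this for each $\ell\in[1:q-1]$ determines all frequencies, since they add up to $M$. In total we use the channel $6(q-1)k$ times, and each sensor spends energy at most $18(q-1)k$. Both fit into a block of length $n=\lceil18(q-1)k/\min\{P,3\}\rceil$, whose remainder is left idle.
\end{IEEEproof}

Type-threshold functions are symmetric, so this proves that their rate does not vanish as $M\to\infty$. The bound \eqref{eq:WJG} says more, because it grows with $P$ and with $\min_\ell J_\ell$. We turn to it next.

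\section{Multi-Round Group Broadcast}\label{sec:MRGB}
From now on the sources are independent. As in \cite{WJG}, groups of sensors announce their counts in turn, and an instance is dropped once its running count reaches the threshold. Each group is so small that the mean of its count is a good enough estimate for Lemma~\ref{lem:sum}. It is also so large that an instance is dropped quickly.

Only the values in $\mathcal L=\{\ell:\theta_\ell\ge1\}$ need to be counted. We assume $\mathcal L\ne\emptyset$, since otherwise $f$ is constant.

\subsection{The Groups}\label{sec:groups}
Fix $\ell\in\mathcal L$ and call $p_m=\P(S_m=\ell)$ the {\it mass} of sensor $m$. Go through the sensors in order, closing a group as soon as its total mass reaches $\theta_\ell$. Add any leftover sensors to the last closed group. If no group was closed, all sensors form one group. Denote the groups by $\mathcal A_1,\dots,\mathcal A_{J_\ell}$.\footnote{In \cite[Appendix B]{WJG} the last group is also required to have mass below $2\theta_\ell$. Whenever that can be arranged, the two partitions coincide.}

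Let $B_i=\sum_{m\in\mathcal A_i}\mathbf 1_{\{S_m=\ell\}}$ be the count of group $i$, and let $\lambda_i=\sum_{m\in\mathcal A_i}p_m$ be its mean. A group has mass in $[\theta_\ell,\theta_\ell+1)$ when it is closed, and the leftover has mass below $\theta_\ell$. Therefore
\begin{align}\label{eq:mass}
\Var(B_i)\le\lambda_i<2\theta_\ell+1,\qquad\text{and}\qquad \lambda_i\ge\theta_\ell\ \text{ if }J_\ell\ge2.
\end{align}

\begin{lemma}\label{lem:stop}
For every ordering $i_1,\dots,i_{J_\ell}$ of the groups,
\begin{align}
\sum_{r=0}^{J_\ell-1}\P\left(B_{i_1}+\dots+B_{i_r}<\theta_\ell\right)\le2,
\end{align}
where the term $r=0$ equals one.
\end{lemma}
\begin{IEEEproof}
See Appendix B.
\end{IEEEproof}

\subsection{The Achievable Rate}
\begin{theorem}\label{thm:main}
Consider independent sources and a type-threshold function, and let $J=\min_{\ell\in\mathcal L}J_\ell$. For every $\beta\in(0,1]$, any rate
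\begin{align}\label{eq:main}
R<\frac{\frac\beta2\log^+\left(\frac{2JP}{3\beta}\right)}{\sum_{\ell\in\mathcal L}\big(6+\log(1+\theta_\ell)\big)}
\end{align}
is achievable.
\end{theorem}
\begin{IEEEproof}
Put $Q=JP/\beta$. We may assume $Q>3/2$ and $R>0$. Let
\begin{align}
t_\ell=\frac{6+\log(1+\theta_\ell)}{\log(2Q/3)},\qquad T=\sum_{\ell\in\mathcal L}t_\ell .
\end{align}
Then \eqref{eq:main} reads $2TR<\beta$. Choose $\epsilon>0$ with $(2+M\epsilon)TR<\beta$. Let $k$ be a large multiple of all the $J_\ell$, and let $n=\lfloor k/R\rfloor$.

{\it Scheme.} The values $\ell\in\mathcal L$ are treated one after another. Fix $\ell$ and read group indices modulo $J_\ell$. Split the instances into $J_\ell$ batches of size $k_\ell=k/J_\ell$. Batch $d$ is handled by the groups $d,d+1,\dots,d+J_\ell-1$ in turn. Thus each group $i$ takes one turn after exactly $r$ other groups, for each $r\in[0:J_\ell-1]$. At that turn, call an instance of the batch {\it open} if the preceding groups together count fewer than $\theta_\ell$ occurrences of $\ell$ in it. This has probability
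\begin{align}
\rho_{i,r}=\P\left(B_{i-1}+\dots+B_{i-r}<\theta_\ell\right).
\end{align}
The group announces its counts on the open instances by Lemma~\ref{lem:sum}, with
\begin{align}
K=\lceil(\rho_{i,r}+\epsilon)k_\ell\rceil,\qquad D=2\theta_\ell+3/2 .
\end{align}
Since $32D+16=64(1+\theta_\ell)$, this takes $\lceil t_\ell K\rceil$ channel uses. The vector $\mathbf a_m$ lists the indicators $\mathbf 1_{\{s_m[j]=\ell\}}$ of the open instances, padded with zeros to length $K$. (If it would be too long, the sensor is silent.) The estimate $\mathbf c$ equals $\lambda_i$ on the open instances and zero on the padding. The fusion center, and all sensors whose turn in this batch is still to come, decode the counts and so learn which instances remain open. After the last turn, the sum of the counts announced for an instance either equals $b_\ell$ or lies between $\theta_\ell$ and $b_\ell$. In both cases the fusion center knows $\min\{b_\ell,\theta_\ell\}$.

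{\it Errors.} It suffices to bound the probability that a given turn is the first to fail, so we may work with the true set of open instances. The count $B_i$ is independent of the counts of the other groups. By the law of large numbers and \eqref{eq:mass}, we have in probability
\begin{align}
\frac{\#\{\text{open instances}\}}{k_\ell}\to\rho_{i,r},\qquad
\frac1{k_\ell}\sum_{j\text{ open}}(B_i[j]-\lambda_i)^2\to\rho_{i,r}\Var(B_i)\le\rho_{i,r}D,
\end{align}
where $B_i[j]$ is the count of group $i$ in instance $j$. Hence, with probability tending to one, at most $K$ instances are open and \eqref{eq:estimate} holds. The numbers of turns and of receivers do not depend on $k$, so the total error probability vanishes.

{\it Time and energy.} Lemma~\ref{lem:stop}, applied to the ordering $i-1,i-2,\dots$, gives $\sum_r\rho_{i,r}\le2$. As $J_\ell\le M$, each group transmits for at most
\begin{align}
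(2+M\epsilon)\,t_\ell\,k/J_\ell+O(1)
\end{align}
channel uses while $\ell$ is being treated. Summing over all groups and all $\ell$, the scheme lasts at most $(2+M\epsilon)Tk+O(1)\le\beta n$ channel uses for large $k$. A sensor belongs to one group for each $\ell$, so it transmits for at most $(2+M\epsilon)Tk/J+O(1)\le\beta n/J$ channel uses. Its energy is therefore at most $Q\beta n/J=nP$.
\end{IEEEproof}

\begin{corollary}[Wang, Jeon, and Gastpar]\label{cor:WJG}
For independent sources and every type-threshold function, any rate satisfying \eqref{eq:WJG} is achievable.
\end{corollary}
\begin{IEEEproof}
Fix $\beta$ and put $x=JP/\beta$. The minimum in \eqref{eq:WJG} is at most $J$, so we may assume $1/M+x>1$. If $M\ge4$, then $x>3/4$, and hence $1/M+x<4x/3$. Theorem~\ref{thm:main} with $\beta/2$ in place of $\beta$ achieves every rate below
\begin{align}
\frac{\frac\beta2\log(4x/3)}{\sum_{\ell\in\mathcal L}\big(12+2\log(1+\theta_\ell)\big)},
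\end{align}
which exceeds the fraction in \eqref{eq:WJG}.

If $M\le3$, let the sensors take equal turns sending all their data at power $MP$. By the capacity $\frac12\log(1+MP)$ of the point-to-point Gaussian channel \cite{CT}, this achieves every rate below $\log(1+MP)/(2M\log q)$. The right side of \eqref{eq:WJG} is at most the smaller number $\log(1+MP)/(24q)$, because $J\le M$ and $\beta\log(1+u/\beta)\le\log(1+u)$ for $u\ge0$ by concavity.
\end{IEEEproof}

\begin{remark}
Entropy was not used above, but Lemma~\ref{lem:stop} also sharpens the entropy bound on which \cite{WJG} is built. Let $U_r$ be the running count after the groups $1,\dots,r$, frozen once it reaches or passes $\theta_\ell$. An integer random variable $B$ satisfies $H(B)\le\frac12\log(2\pi e(\Var(B)+\frac1{12}))$ \cite{CT}. By the chain rule, \eqref{eq:mass}, and Lemma~\ref{lem:stop},
\begin{align}
H(U_1,\dots,U_{J_\ell})=\sum_{r=0}^{J_\ell-1}\P(B_1+\dots+B_r<\theta_\ell)\,H(B_{r+1})<\log(1+\theta_\ell)+6 .
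\end{align}
The bound in \cite[Lemma 1]{WJG} is $\frac52\log(1+\theta_\ell)+12$.
\end{remark}

\subsection{Example: Binary Maximum}
Let the sources be i.i.d.\ Bernoulli$(p)$ with $p>0$, and let $f$ be their maximum, so that $(\theta_0,\theta_1)=(0,1)$. A group is closed after $\lceil1/p\rceil$ sensors, so $J=\max\{1,\lfloor M/\lceil1/p\rceil\rfloor\}$. Theorem~\ref{thm:main} with $\beta=1$ achieves every rate below $\frac1{14}\log^+(2JP/3)$. For constant $p$, for $p=1/\sqrt M$, and for $p=1/M$, this is of order $\log(MP)$, $\log(\sqrt M P)$, and $\log P$, respectively. These are the three regimes studied in \cite[Section V-C]{WJG}.

\section{Concluding Remarks}\label{sec:conclude}
The non-vanishing rate comes from superposition alone: the channel reveals a frequency up to bounded noise, and a linear hash removes that noise. Independence and interaction enter our proof only to make the rate grow with $P$ and $J$. In both schemes, no node has to transmit and listen at the same time.

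We have not rederived the formula for arbitrary partitions \cite[Theorem 6]{WJG}, which is the intermediate step toward \eqref{eq:WJG} in that paper and is not needed here. We also leave open whether, for correlated sources, type-threshold functions admit a rate of order $\log P$ uniformly in $M$.

\section*{Appendix A\\ Proof of Lemma \ref{lem:sum}}
A ball of radius $\sqrt{dv}$ in $\mathbb R^d$ has volume at most $(2\pi ev)^{d/2}$. Indeed, if it is centered at the origin, the $\mathcal N(\mathbf 0,v\mathbf I)$ density is at least $(2\pi ev)^{-d/2}$ on it.

{\it Code.} Let $\Delta=\sqrt{1.4\,\pi eQ}$. Since $\pi e<8.54$, we have $\Delta^2/12<Q$. Vectors are reduced modulo $\Delta$ coordinatewise into $[-\Delta/2,\Delta/2)$. Let $\mathbf G$ be an $N\times K$ matrix with independent entries uniform on this interval. A nonzero integer multiple of such an entry is again uniform modulo $\Delta$. Hence
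\begin{align}\label{eq:uniform}
\mathbf G\mathbf u\bmod\Delta\ \text{ is uniform on }[-\Delta/2,\Delta/2)^N\text{ for every nonzero }\mathbf u\in\mathbb Z^K .
\end{align}
Sensor $m$ sends $\mathbf G\mathbf a_m\bmod\Delta$, unless this vector has energy above $NQ$, in which case it is silent. The vector is either zero or has i.i.d.\ entries of second moment $\Delta^2/12<Q$. So, with probability tending to one, no sensor is silenced, and the receiver observes
\begin{align}
\mathbf y\equiv\mathbf G\mathbf a+\mathbf z\pmod\Delta .
\end{align}
Call $\mathbf a'\in\mathbb Z^K$ a {\it candidate} if $\|\mathbf a'-\mathbf c\|^2\le KD$. The receiver outputs the candidate with $\|(\mathbf y-\mathbf G\mathbf a')\bmod\Delta\|^2\le1.05N$, if there is exactly one.

{\it Errors.} The true sum is a candidate by \eqref{eq:estimate}. It passes the test when $\|\mathbf z\|^2\le1.05N$, which has probability tending to one. For $\mathbf a'\ne\mathbf a$, the vector $(\mathbf G(\mathbf a-\mathbf a')+\mathbf z)\bmod\Delta$ is uniform on the cube by \eqref{eq:uniform}. It therefore has squared norm at most $1.05N$ with probability at most
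\begin{align}
\left(\frac{2\pi e\cdot1.05}{\Delta^2}\right)^{N/2}=\left(\frac3{2Q}\right)^{N/2}\le(32D+16)^{-K/2}.
\end{align}
The unit cubes centered at the candidates have disjoint interiors and lie in a ball of radius $\sqrt K(\sqrt D+\frac12)$. Since $(\sqrt D+\frac12)^2\le\frac32D+\frac34$ and $2\pi e<18$, there are at most $(27D+\frac{27}2)^{K/2}$ candidates. By the union bound, the probability that this happens for some wrong candidate is at most $(27/32)^{K/2}$. None of these bounds depends on the $\mathbf a_m$ or on $\mathbf c$. \hfill\IEEEQED

\section*{Appendix B\\ Proof of Lemma \ref{lem:stop}}
The case $J_\ell=1$ is trivial, so let $J_\ell\ge2$. Inspect the sensors one at a time, group by group in the given order, and stop as soon as $\theta_\ell$ of them have shown the value $\ell$. Let $w_m$ be the probability that sensor $m$ is inspected. This event depends only on earlier sensors, so it is independent of $S_m$. The expected number of occurrences found is thus $\sum_mw_mp_m$, and it is at most $\theta_\ell$. If $B_{i_1}+\dots+B_{i_r}<\theta_\ell$, then every sensor of group $i_r$ is inspected. Hence
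\begin{align}
\theta_\ell\ \ge\ \sum_mw_mp_m\ \ge\ \sum_{r=1}^{J_\ell}\P(B_{i_1}+\dots+B_{i_r}<\theta_\ell)\,\lambda_{i_r}.
\end{align}
By \eqref{eq:mass}, each $\lambda_{i_r}$ is at least $\theta_\ell$, so these probabilities add up to at most one. Adding the term $r=0$ completes the proof. \hfill\IEEEQED

\end{document}
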